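\documentclass{article}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\newcommand{\ph}{\frac{\pi}{2}}
\newcommand{\pt}{\frac{3\pi}{2}}

\newcommand{\kite}[8]{%
\begin{tikzpicture}[vx/.style={circle,draw,inner sep=1pt}]
\node[vx] (a) at (0,0) {$v_1$}; \node[vx] (b) at (3,0) {$v_2$};
\node[vx] (c) at (3,3) {$v_3$}; \node[vx] (d) at (0,3) {$v_4$};
\draw[thick] (a)--(b)--(c)--(d)--(a); \draw (a)--(c) (b)--(d);
\node at (0.3,0.8) {$#1$}; \node at (0.9,0.3) {$#2$};
\node at (2.1,0.3) {$#3$}; \node at (2.7,0.8) {$#4$};
\node at (2.7,2.2) {$#5$}; \node at (2.1,2.7) {$#6$};
\node at (0.9,2.7) {$#7$}; \node at (0.3,2.2) {$#8$};
\end{tikzpicture}}

\begin{document}

\title{Ortho-polygon Visibility Representations\\by Counting Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
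\maketitle

\begin{abstract}
In an ortho-polygon visibility representation (OPVR) of a graph, vertices are disjoint orthogonal polygons and edges are horizontal or vertical lines of sight. Di Giacomo et al.\ proved that every 3-connected 1-plane graph with $n$ vertices has an embedding-preserving OPVR with at most 12 reflex corners per polygon, computable in $O(n)$ time on an $O(n)\times O(n)$ grid. We give a short proof of this theorem, with 6 in place of 12. It reads the corners of the polygons off an $st$-numbering and handles all crossings with a table of two rows. From the same bookkeeping we recover their test and optimization algorithms for arbitrary embedded graphs. Finally, we show that four reflex corners per polygon suffice for 3-connected 1-plane graphs if $O(n^2\log n)$ time is allowed. This matches a lower bound of Liotta, Montecchiani, and Tappini.
\end{abstract}

\section{Introduction}

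\emph{Visibility representations} draw vertices as geometric objects and edges as unobstructed axis-parallel segments between them. Horizontal bars are enough for planar graphs~\cite{RT,TT}. With rectangles some crossings become possible, but a prescribed embedding may be unattainable even for a \emph{1-plane} graph, in which no edge is crossed twice. Biedl {\em et al.}~\cite{BLM} showed that the obstructions in this case are the B- and W-configurations of Thomassen~\cite{Th} and a third one, the T-configuration.

Di Giacomo {\em et al.}~\cite{DG} allowed arbitrary orthogonal polygons. They called the resulting drawings \emph{ortho-polygon visibility representations} (OPVRs), and measured them by their \emph{vertex complexity}, the largest number of reflex corners of a polygon. Their main bound~\cite[Theorem~4]{DG} states that an embedding-preserving OPVR of a 3-connected 1-plane graph, with vertex complexity at most 12 and on an $O(n)\times O(n)$ grid, can be computed in $O(n)$ time. The proof partitions the edges into two plane graphs, one of maximum degree six. It builds a strong bar visibility representation of a triangulation of the other, and inserts the missing edges by a geometric case analysis.

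The only other proof of a constant bound that we know of is by Liotta {\em et al.}~\cite{LMT}, who obtain vertex complexity five in superlinear time and show that four can be necessary. They match forbidden configurations to vertices by Hall's theorem, remove these configurations, adapt the drawing algorithm of~\cite{BLM}, which works on 4-connected components, and then eliminate corners by sliding parts of the drawing.

Our proof needs no edge partition, no forbidden configurations, and no intermediate drawing. It uses three classical facts, each of which is also used by the proof in~\cite{DG}. Our results are the following.

\begin{itemize}
\item In Section~\ref{se:linear} we prove the theorem of Di Giacomo {\em et al.}\ with the same running time and grid size, and with vertex complexity at most six (Theorem~\ref{th:main}). The key observation is that a crossing can be inserted in a quadrangular face of an $st$-numbered plane graph at the price of at most one reflex corner, and that either end of a certain edge can pay this price.

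\item In Section~\ref{se:test} we give short proofs of the two general results of~\cite[Theorems~1 and~2]{DG}, namely the test and optimization algorithms and the representability of all 1-plane graphs.

\item In Section~\ref{se:four} we show that vertex complexity four is always attainable for 3-connected 1-plane graphs. Together with the lower bound of~\cite{LMT}, this settles the first open problem of~\cite{DG}.
\end{itemize}

Sections~\ref{se:prelim} and~\ref{se:corners} contain the definitions and the translation of OPVRs into numbers. The proof of the main theorem is complete at the end of Section~\ref{se:linear}. Section~\ref{se:conclusions} lists open problems.

Several ingredients come from earlier work. Describing visibility representations in Tamassia's framework~\cite{Ta} is due to~\cite{BLM,DG}, and Lemma~\ref{le:corners} is a reformulation of that idea. Lemma~\ref{le:two}, and its use together with an orientation of out-degree three, come from~\cite{DG}. We prove both lemmas here. Brandenburg~\cite{Br14} encloses crossings in quadrangles, $st$-numbers the uncrossed edges' graph, and distinguishes the same two kinds of quadrangles as we do, in order to obtain bar 1-visibility representations; see also Evans {\em et al.}~\cite{EK} and, for T-shaped vertices, \cite{Br18}. Those constructions may change the embedding.

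\section{Preliminaries}\label{se:prelim}

An \emph{embedded graph} $G$ is a graph drawn in the plane, considered up to deformation. In particular its outer face is fixed. Input graphs are simple and have $n\ge2$ vertices, and two edges share at most one point, which is a common end or a proper crossing. The \emph{planarization} of $G$ is the plane graph whose \emph{nodes} are the vertices and the crossings of $G$; crossings have degree four. We call its edges \emph{pieces}, and its faces are the \emph{faces} of $G$. As in~\cite{DG}, each face is bounded by one closed walk, that is, the planarization is connected. In a 1-plane graph the neighbors of a crossing are four distinct vertices. Such a graph is the union of two planar graphs, so it has $O(n)$ edges and crossings.

An \emph{OPVR} of $G$ represents the vertices by pairwise disjoint simple orthogonal polygons. Each edge is a horizontal or vertical segment that joins the polygons of its ends and is otherwise disjoint from all polygons. The endpoints of these segments, the \emph{attachment points}, are not corners, so the segments can be thickened to strips. Non-adjacent vertices may see each other. \emph{All OPVRs in this paper preserve the embedding}: shrinking each polygon to a point gives back the embedded graph $G$. An OPVR of $G$ is \emph{optimal} if its vertex complexity is minimum.

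A \emph{gap} of a plane graph is the sector between two consecutive edges around a node. The three classical facts are as follows.

\begin{fact}[Tamassia~\cite{Ta}; see also {\cite[Chapter~5]{DETT}}]\label{fa:tsm}
Let $Q$ be a connected simple plane graph with $N$ nodes, whose gaps are labeled $\ph$, $\pi$, or $\pt$. An embedding-preserving drawing of $Q$ with axis-parallel segments that realizes the labels exists if and only if (i) the labels around each node sum to $2\pi$, and (ii) the number of labels $\ph$ minus the number of labels $\pt$ is $4$ in each inner face and $-4$ in the outer face. In this case such a drawing on an $O(N)\times O(N)$ integer grid can be computed in $O(N)$ time.
\end{fact}

\begin{fact}[Even and Tarjan~\cite{ET}]\label{fa:st}
Given an edge $(s,t)$ of a 2-connected graph, one can compute in linear time an \emph{$st$-numbering}: an order of the vertices in which $s$ is lowest, $t$ is highest, and every other vertex has a lower and a higher neighbor.
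\end{fact}

\begin{fact}[Schnyder~\cite{Sc}; Chrobak and Eppstein~\cite{CE}]\label{fa:orient}
The edges of a simple planar graph can be oriented in linear time so that every vertex has out-degree at most three.
\end{fact}

\section{Corner Assignments}\label{se:corners}

A gap of the planarization is an \emph{angle} if it is at a vertex, and a \emph{quadrant} if it is at a crossing. The \emph{demand} of a face $f$ with $a(f)$ angles and $q(f)$ quadrants is
\[
d(f)=\begin{cases}2a(f)+q(f)-4&\text{if $f$ is an inner face,}\\ 2a(f)+q(f)+4&\text{if $f$ is the outer face.}\end{cases}
\]
A \emph{corner assignment} gives each angle $\alpha$ an integer value $x(\alpha)$, so that the values around each vertex sum to $4$ and the values in each face $f$ sum to $d(f)$. Positive values count convex corners and negative values count reflex corners. The \emph{load} of a vertex is the sum of $\max\{0,-x(\alpha)\}$ over its angles.

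\begin{lemma}\label{le:corners}
Let $G$ be an embedded graph, possibly with parallel edges, with $n$ vertices, $m$ edges, and $c$ crossings.
\begin{itemize}
\item[(a)] A corner assignment of total load $L$ yields an OPVR in which the number of reflex corners of each vertex equals its load. It is computed in $O(N)$ time on an $O(N)\times O(N)$ integer grid, where $N=n+m+c+L$.
\item[(b)] An OPVR yields a corner assignment in which the load of each vertex is at most its number of reflex corners.
\end{itemize}
\end{lemma}
\begin{proof}
(a) In the planarization, replace each vertex $v$ by a small cycle. It has an attachment node on each incident edge and $|x(\alpha)|$ corner nodes in each angle $\alpha$ of $v$. A vertex of load $\lambda$ gets $4+2\lambda$ corner nodes, so the resulting plane graph is simple and has $O(N)$ nodes. Label all quadrants $\ph$. At an attachment node, label the gap inside the cycle $\pi$ and the other two $\ph$. At a corner node in $\alpha$, use $\ph$ inside and $\pt$ outside if $x(\alpha)>0$, and the reverse if $x(\alpha)<0$.

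Condition (i) of Fact~\ref{fa:tsm} holds. The difference in condition (ii) equals
\begin{equation}\label{eq:turn}
\sum_{\alpha\text{ at }v}x(\alpha)\quad\text{inside the cycle of $v$,}\qquad
2a(f)+q(f)-\sum_{\alpha\text{ in }f}x(\alpha)\quad\text{in a face $f$ of $G$.}
\end{equation}
So (ii) says precisely that $x$ is a corner assignment. In the drawing given by Fact~\ref{fa:tsm}, the cycles bound disjoint empty polygons, and each edge of $G$ runs straight through its crossings. This is the required OPVR.

(b) Let $x(\alpha)$ be the number of convex corners minus the number of reflex corners on the part of the polygon boundary that corresponds to $\alpha$. View the OPVR as a drawing of a plane graph on its corners, attachment points, and crossings. The differences in Fact~\ref{fa:tsm}(ii) are again given by~\eqref{eq:turn}, so $x$ is a corner assignment.
\end{proof}

\section{A Linear-time Algorithm for 3-connected 1-plane Graphs}\label{se:linear}

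The plan is to remove the crossings, write down a corner assignment with no negative value, and put the crossings back. The next lemma limits the number of crossings that one vertex will pay for.

\begin{lemma}\label{le:two}
In a 3-connected 1-plane graph $G$, two vertices $u$ and $v$ are consecutive neighbors of at most two crossings.
\end{lemma}
\begin{proof}
Suppose that they are consecutive around three crossings $p_1,p_2,p_3$. Each edge through $p_i$ ends at $u$ or at $v$. Hence the connected graph $G-\{u,v\}$ gives a connected subgraph of the planarization that avoids $u,v,p_1,p_2,p_3$, and it contains a neighbor of each $p_i$. Contract it to a node $w$. Then $\{u,v,w\}$ and $\{p_1,p_2,p_3\}$ span a $K_{3,3}$ in a planar graph, a contradiction.
\end{proof}

\begin{theorem}\label{th:main}
Every 3-connected 1-plane graph $G$ with $n$ vertices has an embedding-preserving OPVR with vertex complexity at most six on an $O(n)\times O(n)$ integer grid. It can be computed in $O(n)$ time.
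\end{theorem}
\begin{proof}
\textbf{Step 1: Removing the crossings.} For each crossing $p$, with neighbors $v_1,v_2,v_3,v_4$ in circular order, draw four new uncrossed edges $(v_i,v_{i+1})$ closely along the paths $v_i,p,v_{i+1}$ (indices modulo 4). Do so even if this creates parallel edges. In the resulting embedded graph $G^+$, each crossing is surrounded by four triangular inner faces. Let $H$ be the plane multigraph obtained from $G^+$ by deleting all crossed edges. The four triangles around a crossing merge into a quadrangular inner face of $H$, its \emph{kite}.

The graph $H$ is 2-connected. Indeed, $G-w$ is connected for every vertex $w$, and each crossed edge of $G-w$ can be replaced by a half of the boundary of its kite that avoids $w$.

\smallskip\noindent\textbf{Step 2: A corner assignment of $H$.} Compute an $st$-numbering of $H$ for an edge $(s,t)$ on its outer face (Fact~\ref{fa:st}). Call an angle at $v$ \emph{mixed} if one of its edges leads to a vertex lower than $v$ and the other to a vertex higher than $v$.

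We recall a standard count~\cite{RT,TT}. Every vertex other than $s$ and $t$ has at least two mixed angles. Every face has at least two angles that are not mixed, at its lowest and at its highest vertex. If $H$ has $m_H$ edges and $f_H$ faces, this accounts for $2(n-2)+2f_H=2m_H$ angles by Euler's formula, that is, for all of them. So both times ``at least two'' means ``exactly two''.

Give the value $2$ to every mixed angle, the value $4$ to the angles of $s$ and $t$ in the outer face, and the value $0$ to all other angles. The values around each vertex sum to $4$. A face $f$ receives $2(a(f)-2)$, plus $8$ if it is the outer face, and this is its demand.

\smallskip\noindent\textbf{Step 3: Restoring the crossings.} Each kite has two angles of value $2$ and two of value $0$. With a suitable circular numbering $v_1,\dots,v_4$, its values are therefore $(0,2,0,2)$ or $(0,2,2,0)$. Restoring its crossing $p$ splits the angle at $v_i$ in two. We split the value as $\ell_i+r_i$, with $\ell_i$ in the triangle $p\,v_{i-1}v_i$ and $r_i$ in the triangle $p\,v_iv_{i+1}$, as follows (see Figure~\ref{fi:kites}).
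\[
\begin{array}{lc|cccc}
&\text{values}&(\ell_1,r_1)&(\ell_2,r_2)&(\ell_3,r_3)&(\ell_4,r_4)\\ \hline
\text{Case A}&(0,2,0,2)&(0,0)&(1,1)&(0,0)&(1,1)\\
\text{Case B}&(0,2,2,0)&(1,-1)&(2,0)&(1,1)&(0,0)
\end{array}
\]
In both rows $r_i+\ell_{i+1}=1$ for all $i$, so each triangle receives its demand $2\cdot2+1-4=1$. The sums around the vertices and in all other faces do not change. We thus have a corner assignment of $G^+$. Its only negative values are one $-1$ for each kite of Case B, at the vertex $v_1$.

\begin{figure}[tb]
\centering
\kite{0}{0}{1}{1}{0}{0}{1}{1}\hspace{2cm}\kite{1}{-1}{2}{0}{1}{1}{0}{0}
\caption{Case A (left) and Case B (right). The values in each triangle sum to $1$.}\label{fi:kites}
\end{figure}

\smallskip\noindent\textbf{Step 4: Choosing who pays.} The pattern $(0,2,2,0)$ reads the same backwards, so in Case B either of the two consecutive vertices of value $0$ can be taken as $v_1$. Orient the simple graph underlying $H$ by Fact~\ref{fa:orient}, and number each kite of Case B so that the edge $(v_1,v_4)$ leaves $v_1$. A vertex has at most three out-neighbors, and by Lemma~\ref{le:two} it is consecutive with each of them on at most two kites. Hence every load is at most six.

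\smallskip
The graph $G^+$ has size $O(n)$, and all four steps take $O(n)$ time. Apply Lemma~\ref{le:corners}(a) to $G^+$, with $N=O(n)$, and erase the edges added in Step~1.
\end{proof}

For the original bound of 12 even Fact~\ref{fa:orient} is unnecessary. Repeatedly deleting a vertex of degree at most five gives an orientation of out-degree at most five, and thus vertex complexity at most ten.

\section{Testing and Optimizing Arbitrary Embedded Graphs}\label{se:test}

Corner assignments with loads at most $k$ are flows in the following network $N_k$, which is essentially the one in~\cite{DG}. Each face $f$ is a node with demand $d(f)$. Each vertex $v$ gives a node $v^{in}$, a node $v^{out}$ with supply $4$, and an arc $(v^{in},v^{out})$ of capacity $k$ and cost $1$. Each angle $\alpha$ at $v$ in $f$ gives arcs $(v^{out},f)$ and $(f,v^{in})$ of infinite capacity and cost $0$. If $G$ has $m$ edges and $c$ crossings, it has $m+c-n+2$ faces by Euler's formula. So total demand equals total supply:
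\begin{equation}\label{eq:total}
\sum_f d(f)=4m+4c-4(m+c-n+2)+8=4n.
\end{equation}

Given a feasible integer flow, let $x(\alpha)$ be the flow on the first arc of $\alpha$ minus the flow on the second. This is a corner assignment, and the load of $v$ is at most the flow on $(v^{in},v^{out})$. Conversely, the positive and negative parts of a corner assignment with loads at most $k$ give a feasible flow whose cost is the total load. By Lemma~\ref{le:corners}, $N_k$ is feasible if and only if $G$ has an OPVR with vertex complexity at most $k$, and a minimum-cost flow gives one with the fewest reflex corners.

Since only $4n$ units are shipped, the basic augmenting-path methods~\cite{AMO} already improve on the $O(n^{5/2}\log^{3/2}n)$ optimization time of~\cite{DG}.

\begin{theorem}\label{th:test}
One can decide in $O(n^2)$ time whether an $n$-vertex embedded graph $G$ has an OPVR. If it does, an optimal OPVR that has the fewest reflex corners among all optimal ones can be computed in $O(n^2\log n)$ time.
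\end{theorem}
\begin{proof}
The horizontal edges of an OPVR form a planar graph, and so do the vertical ones. We therefore reject if $m>6n$. Otherwise $c=O(n^2)$, and the network is built in $O(n^2)$ time. A face with no angle is an isolated node; we reject if its demand is not zero and discard it otherwise. There are $2m$ angles, so the remaining network has size $O(n)$. Its demands are nonnegative, because the planarization is simple and so $a(f)=1$ implies $q(f)\ge2$.

Start with $k=0$ and the zero flow. While fewer than $4n$ units are shipped, search for an augmenting path; use it if there is one, and otherwise increase $k$ by one. This stops at the least feasible $k$, if any exists. We may reject once $k>4n$, because a feasible flow with its cycles removed carries at most $4n$ units on each arc. In total there are $O(n)$ searches, each taking $O(n)$ time.

For the least feasible $k$, the successive shortest path algorithm finds a minimum-cost flow with at most $4n$ runs of Dijkstra's algorithm, hence in $O(n^2\log n)$ time. Lemma~\ref{le:corners}(a) then gives the drawing in $O(n^2)$ time.
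\end{proof}

The cuts of $N_k$ lead to a characterization. For a set $F$ of faces, let $I(F)$ be the set of vertices with all their angles in $F$, and let $S(F)$ be the set of vertices with some but not all of their angles in $F$. The \emph{surplus} of $F$ is $\sigma(F)=4|I(F)|-\sum_{f\in F}d(f)$. If $F$ is empty or contains all faces we call it \emph{trivial}; then $\sigma(F)=0$ by~\eqref{eq:total}.

\begin{lemma}\label{le:cut}
Let $k\ge0$ be an integer. An embedded graph has an OPVR with vertex complexity at most $k$ if and only if $\sigma(F)\le k|S(F)|$ for every nontrivial set $F$ of faces.
\end{lemma}
\begin{proof}
In a corner assignment with loads at most $k$, each vertex of $I(F)$ contributes $4$ to the faces in $F$, and each vertex of $S(F)$ contributes at least $-k$. This proves necessity.

By~\eqref{eq:total} and the max-flow min-cut theorem, $N_k$ has a feasible integer flow if, for every node set $X$, the supply minus the demand in $X$ is at most the capacity of the arcs leaving $X$. We may assume that no infinite arc leaves $X$. Let $F$ be the set of faces in $X$. Then $v^{out}\in X$ implies $v\in I(F)$, so the supply minus the demand is at most $\sigma(F)$. For $v\in S(F)$ we have $v^{in}\in X$ and $v^{out}\notin X$, so the capacity is at least $k|S(F)|$.
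\end{proof}

\begin{theorem}\label{th:exists}
All 1-plane graphs have an OPVR.
\end{theorem}
\begin{proof}
If $F$ is nontrivial, some piece has a face of $F$ on exactly one side. At least one of its ends is a vertex, so $S(F)\ne\emptyset$. Lemma~\ref{le:cut} thus applies for large $k$.
\end{proof}

\section{A Tight Bound for 3-connected 1-plane Graphs}\label{se:four}

We now check the condition of Lemma~\ref{le:cut} for $k=4$. Only three kinds of regions turn out to have positive surplus, and they correspond to the B-, T-, and W-configurations of~\cite{BLM}. We count them in the way Liotta {\em et al.}~\cite{LMT} count configurations when no T-configuration encloses another configuration's pole. Their bound rises to five because of such nesting. The regions of a cut do not overlap, so this loss does not occur here.

\begin{theorem}\label{th:four}
Every 3-connected 1-plane graph $G$ has an OPVR with vertex complexity at most four.
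\end{theorem}
\begin{proof}
Let $F$ be a nontrivial set of faces and let $S=S(F)$. Take a closed polygon for each face in $F$, and glue these polygons along the pieces that have $F$ on both sides. Call the components of the resulting surface \emph{regions}. Since $F$ is nontrivial, each region $R$ has a boundary, and so its Euler characteristic satisfies $\chi(R)\le1$. A node with all its gaps in $F$ is interior to one region. Any other node appears on the boundaries once for each maximal run of consecutive gaps in $F$. Let $\sigma_R$ be four times the number of interior vertices of $R$ minus the total demand of its faces. Then $\sigma(F)=\sum_R\sigma_R$.

\smallskip\noindent\textbf{Links.} Cut the boundaries at all vertices into \emph{links}. By 1-planarity, a link is an uncrossed edge or a path $u,p,v$ through one crossing $p$, and it joins two distinct vertices of $S$. The \emph{type} of a link through $p$ is the number $j\in\{1,2,3\}$ of quadrants in its run at $p$. An uncrossed edge has type $2$. Thus every link of type 2 is an edge of $G$, and the ends of a link of type 3 are consecutive neighbors of its crossing.

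No piece lies on two links. Two links share a crossing only if its quadrants are alternately in and out of $F$, and then both have type 1. So the links of types 2 and 3 form a plane multigraph on $S$, and they join at most $3|S|$ pairs of vertices. Each pair is joined by at most one link of type 2, as $G$ is simple, and by at most two links of type 3, by Lemma~\ref{le:two}. Give weight $\frac23$ to the links of type 2 and weight $\frac13$ to those of type 3. The total weight is at most $\frac43\cdot3|S|=4|S|$.

\smallskip\noindent\textbf{The surplus of a region.} Let $R$ have $i$ interior vertices, $c$ interior crossings, $e$ interior pieces, $\varphi$ faces, and $b_j$ links of type $j$. Its boundary has as many nodes as pieces, so $\chi(R)=i+c-e+\varphi$. The number $2a(f)+q(f)$ is twice the number of sides of $f$ minus the number of its quadrants. When this is summed over the faces of $R$, an interior piece contributes $4$, an interior crossing contributes $-4$, and a link of type $j$ contributes $4-j$. Since $d(f)\ge2a(f)+q(f)-4$, we obtain
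\[
\sigma_R\le 4i-(4e-4c+3b_1+2b_2+b_3)+4\varphi\le 4-3b_1-2b_2-b_3 .
\]
A region has at least two links, because the ends of a link are distinct. Hence $\sigma_R>0$ requires $b_1=0$ and $(b_2,b_3)\in\{(1,1),(0,3),(0,2)\}$. In the first two cases $\sigma_R\le1$, and the links of $R$ have total weight $1$. If the third case does not occur, it follows that $\sigma(F)\le4|S|$.

Suppose finally that a region $R$ is bounded by just two links of type 3, say $u,p,v$ and $u,p',v$. Then $\sigma_R\le2$. The other two neighbors of $p$ are interior to $R$. The graph $G-\{u,v\}$ is connected and its drawing avoids both links, so all its vertices are interior to $R$. Therefore $S=\{u,v\}$, and there is no third link of type 3. No other region then has positive surplus, and $\sigma(F)\le2\le4|S|$. The theorem follows from Lemma~\ref{le:cut}.
\end{proof}

Such an OPVR is found by Theorem~\ref{th:test}. The constant is best possible: Liotta {\em et al.}~\cite{LMT} construct infinitely many 3-connected 1-plane graphs all of whose OPVRs have vertex complexity at least four.

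\section{Conclusions and Open Problems}\label{se:conclusions}

Once an OPVR is recorded as one integer per angle, the constant bound for 3-connected 1-plane graphs follows from an $st$-numbering, a two-row table, and an orientation of small out-degree. A cut argument identifies the best constant as four. We have not addressed the results of~\cite{DG} on edge partitions and on 2-connected graphs. Two questions arise from our proofs.

\begin{enumerate}
\item Can the bound of Theorem~\ref{th:four} be attained in linear time by a rule as simple as that of Theorem~\ref{th:main}?
\item Can Lemma~\ref{le:cut} be used to find the minimum vertex complexity of any 1-plane graph in linear time?
\end{enumerate}

{\small
\begin{thebibliography}{99}

\bibitem{AMO} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice Hall, 1993.

\bibitem{BLM} T.~Biedl, G.~Liotta, and F.~Montecchiani. On visibility representations of non-planar graphs. In \emph{SoCG 2016}. arXiv:1511.08592.

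\bibitem{Br14} F.~J. Brandenburg. 1-visibility representations of 1-planar graphs. \emph{J. Graph Algorithms Appl.}, 18(3):421--438, 2014.

\bibitem{Br18} F.~J. Brandenburg. T-shape visibility representations of 1-planar graphs. \emph{Comput. Geom.}, 69:16--30, 2018. arXiv:1702.05265.

\bibitem{CE} M.~Chrobak and D.~Eppstein. Planar orientations with low out-degree and compaction of adjacency matrices. \emph{Theor. Comput. Sci.}, 86(2):243--266, 1991.

\bibitem{DETT} G.~Di Battista, P.~Eades, R.~Tamassia, and I.~G. Tollis. \emph{Graph Drawing: Algorithms for the Visualization of Graphs}. Prentice Hall, 1999.

\bibitem{DG} E.~Di Giacomo, W.~Didimo, W.~S. Evans, G.~Liotta, H.~Meijer, F.~Montecchiani, and S.~K. Wismath. Ortho-polygon visibility representations of embedded graphs. \emph{Algorithmica}, 80(8):2345--2383, 2018. Theorem numbers refer to arXiv:1604.08797.

\bibitem{EK} W.~Evans, M.~Kaufmann, W.~Lenhart, T.~Mchedlidze, and S.~Wismath. Bar 1-visibility graphs and their relation to other nearly planar graphs. \emph{J. Graph Algorithms Appl.}, 18(5):721--739, 2014.

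\bibitem{ET} S.~Even and R.~E. Tarjan. Computing an $st$-numbering. \emph{Theor. Comput. Sci.}, 2(3):339--344, 1976.

\bibitem{LMT} G.~Liotta, F.~Montecchiani, and A.~Tappini. Ortho-polygon visibility representations of 3-connected 1-plane graphs. In \emph{GD 2018}. arXiv:1807.01247.

\bibitem{RT} P.~Rosenstiehl and R.~E. Tarjan. Rectilinear planar layouts and bipolar orientations of planar graphs. \emph{Discrete Comput. Geom.}, 1:343--353, 1986.

\bibitem{Sc} W.~Schnyder. Embedding planar graphs on the grid. In \emph{SODA 1990}, pages 138--148.

\bibitem{Ta} R.~Tamassia. On embedding a graph in the grid with the minimum number of bends. \emph{SIAM J. Comput.}, 16(3):421--444, 1987.

\bibitem{TT} R.~Tamassia and I.~G. Tollis. A unified approach to visibility representations of planar graphs. \emph{Discrete Comput. Geom.}, 1:321--341, 1986.

\bibitem{Th} C.~Thomassen. Rectilinear drawings of graphs. \emph{J. Graph Theory}, 12(3):335--341, 1988.

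\end{thebibliography}
}

\end{document}
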